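\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\rdet}{rdet}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\be}{\mathbf{e}}

\title{The size function for Galois number fields of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van der Geer and Schoof conjectured that the size function $h^0$ of a Galois extension of $\Q$, or of an imaginary quadratic field, is largest at the trivial Arakelov class. We prove this for fields of large degree $n$ with arbitrary Galois group. The only possible exceptions have both a subfield of index at most $\log n$ with root discriminant $n^{o(1)}$, and $\exp(n^{1-o(1)})$ elements of height at most $10^{-10}$.
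\end{abstract}

\maketitle

\section{Introduction}

The size function $h^0$ of a number field $F$ was defined by van der Geer and Schoof \cite{GS}. They proposed the following description of its maximum on the Arakelov class group $\Pic^0_F$.

\textit{Conjecture.} If $F$ is a Galois extension of $\Q$ or of an imaginary quadratic field, then the maximum of $h^0$ on $\Pic_F^0$ is attained at the class of $D_0=(O_F,1)$.

Francini \cite{Fr} proved this for quadratic fields, and Tran \cite{Tr} for quadratic extensions of imaginary quadratic fields. Cyclic cubic fields were treated by Tran and Tian \cite{TT}, and imaginary cyclic sextic fields by Tran, Tian and Feaver \cite{TTF}. In all these cases the Galois group is cyclic and the degree is at most $6$. Here we allow any Galois group. Write $\rd(E)=|\Delta_E|^{1/[E:\Q]}$ for the root discriminant of a number field $E$, and put
$$R(n)=\exp\big((\log n)^{5/6}\big).$$
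This grows more slowly than every positive power of $n$.

\begin{thm}\label{main}
There is an absolute constant $n_0$ with the following property. Let $K$ be $\Q$ or an imaginary quadratic field, and let $F/K$ be Galois with group $G$ and $n=[F:\Q]\ge n_0$. Assume that at least one of the following conditions holds.
\begin{itemize}
\item[(a)] Every $G$-stable subfield $E\subset F$ with $[F:E]\le\log n$ has $\rd(E)>R(n)$.
\item[(b)] At most $\exp(n/R(n))$ elements of $F^*$ have absolute logarithmic Weil height at most $10^{-10}$.
\end{itemize}
Then $h^0(D)<h^0(D_0)$ for every nontrivial class $D\in\Pic^0_F$.
\end{thm}

For example, if $K=\Q$ and $G$ is simple or symmetric, then (a) just says that $\rd(F)>R(n)$. In the following families one of the two conditions is automatic.

\begin{cor}\label{families}
The conclusion of Theorem \ref{main} holds for all $F/K$ of sufficiently large degree in each of these families.
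\begin{itemize}
\item[i)] For fixed $d\ge1$ and $\kappa>0$, the extensions whose Galois group has a subgroup of index at most $d$ with an abelian quotient of order at least $n^{\kappa}$.
\item[ii)] The normal closures over $\Q$ of number fields with squarefree discriminant.
\item[iii)] The extensions for which $F$ has a prime ideal of norm at most $10^8$ that is unramified over $\Q$.
\end{itemize}
\end{cor}

By Jordan's theorem, i) covers the fields cut out by Artin representations of any fixed dimension. It also covers the splitting fields of $X^k-a$ and the $k$-division fields of elliptic curves over $\Q$ for all large $k$, uniformly in $a\in\Q^*$ and in the curve. Indeed, these fields contain the $k$-th roots of unity and have degree at most $k^4$.

We do not obtain the conjecture for every field of large degree. We know of no sequence of fields of growing degree for which (b) fails, but we cannot exclude one; see Remark \ref{gap}. The constant $n_0$ is very large, and we make no claim about smaller degrees.

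The outer frame of the proof is that of \cite{Fr,Tr}: we separate short from long lattice vectors, and near $D_0$ we combine the Galois symmetry with a bound for a second derivative. The main task is to prove that the lattice of a divisor of degree $0$ has at most $5e^{5r/2}$ nonzero vectors of squared length at most $n+r$. The point is that $5/2<\pi$. In Section \ref{some} we show that these vectors behave like a nearly orthogonal spherical code. We then distinguish three ranges of $r$. For large $r$ the linear programming bound for codes is enough (Section \ref{case1}). In the middle range, too many short vectors force a large subfield of small discriminant (Section \ref{case2}). For small $r$ we use lower bounds for heights (Section \ref{case3}). What remains is a group of units of rank at most one, whose contribution we evaluate by Poisson summation in Section \ref{proofs}.

Section \ref{prelim} fixes the notation and states the known results that we use.

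\section{Preliminaries}\label{prelim}

Let $F$ be a number field of degree $n$. We assume throughout that $n$ exceeds a suitable absolute constant. Constants implied by $\ll$ and $O(\cdot)$ are absolute unless indicated otherwise.

\subsection{Arakelov divisors and the function $h^0$}
See \cite{GS,Sch} for details. The letter $\sigma$ runs over all $n$ embeddings $F\to\C$, and $\av f=\frac1n\sum_\sigma f_\sigma$. The real vector space $F_\R=\{(a_\sigma)\in\C^n: a_{\bar\sigma}=\overline{a_\sigma}\}$ has the norm $\|a\|^2=\sum_\sigma|a_\sigma|^2$. We also use the normalized scalar product $a\cdot b=\av{a\bar b}$, with norm $|a|_2=\|a\|/\sqrt n$.

An Arakelov divisor is a pair $D=(I,u)$, where $I$ is a fractional ideal and $u\in F_\R$ has positive entries. All our divisors have degree $0$, which means that $N(I)N(u)=1$, where $N(u)=\prod_\sigma u_\sigma$. The group $\Pic_F^0$ is obtained by identifying $(I,u)$ with $(x^{-1}I,|x|u)$ for $x\in F^*$. The lattice of $D$ is $uI\subset F_\R$, and
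$$h^0(D)=\log\sum_{x\in I}e^{-\pi\|ux\|^2}.$$

\subsection{The excess}
For nonzero $x\in I$ we write
$$z_\sigma=u_\sigma\sigma(x),\qquad y_\sigma=|z_\sigma|^2,\qquad t_\sigma=\log|z_\sigma|,$$
and we use $z',y',t'$ for a second element $x'$. The ideal $xI^{-1}$ is integral, so $n\av t=\log N(xI^{-1})\ge0$. The \textit{excess} of $x$ is
\begin{equation}\label{excess}
\delta_D(x)=\|ux\|^2-n=\sum_\sigma(y_\sigma-1-\log y_\sigma)+2\log N(xI^{-1}).
\end{equation}
All terms on the right are nonnegative. Put
$$\nu_D(r)=\#\{x\in I\setminus\{0\}:\delta_D(x)\le r\},\qquad Z(D)=\sum_{x\in I\setminus\{0\}}e^{-\pi\delta_D(x)}.$$
Since $h^0(D)=\log(1+e^{-\pi n}Z(D))$, we have to maximize $Z$.

\subsection{Heights, lattices and subfields}
Let $h$ be the absolute logarithmic Weil height. Let $\mu$ be the group of roots of unity of $F$, and $w=\#\mu$. From $\varphi(w)\le n$ we get $w\le2n^2$ and $w/\varphi(w)\ll\log\log n$. For a nonzero Euclidean lattice $\Lambda$, let $\det\Lambda$ be its covolume in its real span, and put $\rdet\Lambda=(\det\Lambda)^{1/\operatorname{rank}\Lambda}$. Root discriminants satisfy $\rd(E)\le\rd(EE')\le\rd(E)\rd(E')$.

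We need three theorems. The first is an explicit form of a result of Amoroso and David \cite{AD}.

\begin{thm}[Amoroso and Viada \cite{AV}]\label{AV}
If $\alpha_1,\dots,\alpha_k\in F^*$ are multiplicatively independent, then
$$h(\alpha_1)\cdots h(\alpha_k)\ge n^{-1}\big(1050\,k^5\log(3n)\big)^{-k^2(k+1)^2}.$$
\end{thm}

\begin{thm}[Regev and Stephens-Davidowitz \cite{RS}]\label{RS}
Let $\Lambda\subset\R^n$ be a lattice all of whose sublattices have determinant at least $1$. Then $\sum_{x\in\Lambda}e^{-\pi T^2\|x\|^2}\le3/2$, where $T=10(\log n+2)$.
\end{thm}

\begin{thm}[Hou, Leung and Xiang \cite{HLX}]\label{HLX}
Let $V,W$ be nonzero $\Q$-subspaces of $F$, let $VW$ be the span of their products, and let $H$ be the subfield $\{x\in F:xVW\subset VW\}$. Then
$$\dim VW\ge\dim V+\dim W-[H:\Q].$$
\end{thm}

\section{Some results}\label{some}

In Sections \ref{some}--\ref{case2} the field $F$ need not be Galois, and $D=(I,u)$ is any divisor of degree $0$. We write $t^+=\max(t,0)$.

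\begin{lem}\label{basic}
Let $0<s\le1$, and let $x,x'\in I\setminus\{0\}$ have excess at most $s^2n$. Then
$$\av{(|z|-1)^2}\le s^2,\qquad \av{|t|}\le s,\qquad h(x/x')\le s.$$
\end{lem}

\begin{proof}
We have $m:=\av{|z|-1}\ge\av t\ge0$ and $\av{(|z|-1)^2}\le s^2-2m$. Hence
$$\av{t^+}\le\av{(|z|-1)^+}\le\tfrac12\big(m+\sqrt{s^2-2m}\big)\le s/2,$$
and $\av{|t|}=2\av{t^+}-\av t\le s$. Since $xO_F+x'O_F\subset I$, we also have $h(x/x')\le\av{\max(t,t')}\le s$.
\end{proof}

A real symmetric kernel on a finite set is called \textit{positive} if its matrix is positive semidefinite. Sums and products of positive kernels are positive. As in the counting method of Loher and Masser \cite{LM}, the arithmetic input of the next lemma is the product formula for differences.

\begin{lem}\label{energy}
Let $0<s\le1/2$ and $X=\{x\in I\setminus\{0\}:\delta_D(x)\le s^2n\}$. Put $\omega(x)=(e^{-|t_\sigma|}z_\sigma/|z_\sigma|)_\sigma\in F_\R$. There is a positive kernel $P$ on $X$ such that
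$$\omega(x)\cdot\omega(x')+P(x,x')\le0.42\,se^{0.21s}+\frac{151}{s}\mathbf 1_{x=x'}\qquad(x,x'\in X).$$
\end{lem}

\begin{proof}
Let $\Phi(r)$ be the point of $[0,1]$ nearest to $\frac12+(e^{2r}-1)/(4s)$. For real $t,t'$ put
$$B(t,t')=\int_\R\big(\mathbf 1_{t\le r}-\Phi(r)\big)\big(\mathbf 1_{t'\le r}-\Phi(r)\big)\,dr,\qquad A(t)=B(t,t).$$
The kernel $B$ is positive, and $|t-t'|=A(t)+A(t')-2B(t,t')$. Thus
\begin{equation}\label{max}
\max(t,t')+B(t,t')=\tfrac12\big(t+A(t)\big)+\tfrac12\big(t'+A(t')\big).
\end{equation}
From $A'=2\Phi-1$ we get $A(t)\le A(0)+(e^{2t}-1-2t)/(4s)$. Substituting $e^{2r}=1\pm2sp$ gives
$$A(0)=\frac s2\int_0^1\frac{(1-p)^2}{1-4s^2p^2}\,dp\le\frac s2\int_0^1\big((1-p)^2+4s^2p^2(1-p)\big)\,dp=\frac{s+s^3}6.$$
For $x\in X$ we have $\av{e^{2t}-1}\le s^2$ and $\av t\ge0$. Since $2s\le1$, it follows that
\begin{equation}\label{meanA}
\av{A(t)}\le\av{t+A(t)}\le\frac{5s}{12}+\frac{s^3}6.
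\end{equation}

Let $\gamma=s/150$, and let $\theta_\sigma$ be the argument of $z_\sigma/z'_\sigma$. At each embedding,
$$|z-z'|^2=e^{t+t'}\big(2\cosh|t-t'|-2\cos\theta\big).$$
We increase $|t-t'|$ by $\gamma$ and expand the logarithm. This gives
$$\log|z-z'|\le\max(t,t')+\frac\gamma2-\sum_{j\ge1}\frac{e^{-j\gamma}}je^{-j|t-t'|}\cos j\theta.$$
Define
$$\mathcal K(x,x')=\av{B(t,t')}+\sum_{j\ge1}\frac{e^{-j\gamma}}j\av{e^{-j|t-t'|}\cos j\theta}.$$
If $x\ne x'$, then $\av{\log|z-z'|}\ge0$, because $x-x'\in I\setminus\{0\}$. So \eqref{max} and \eqref{meanA} give $\mathcal K(x,x')\le0.42s+s^3/6$. For $x=x'$ the same bound holds after adding $-\log(1-e^{-\gamma})\le1/\gamma$.

The kernels $e^{-j|t-t'|}$ and $\cos j\theta$ are positive. So is $e^{-|t-t'|}-e^{-|t|}e^{-|t'|}$, which is the Schur complement of $e^{-|t-t'|}$ at the point $0$. Hence $P(x,x')=e^\gamma\mathcal K(x,x')-\omega(x)\cdot\omega(x')$ is positive. Finally, $e^\gamma(0.42s+s^3/6)\le0.42\,se^{0.21s}$ and $e^\gamma/\gamma\le151/s$.
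\end{proof}

The next lemma is the bound of Kabatiansky and Levenshtein \cite{KL}, proved in the spectral form of \cite{BN}. We need to know that an additional positive kernel does no harm.

\begin{lem}\label{code}
Let $\be(x)$, $x\in X$, be finitely many unit vectors in $\R^d$, where $d\ge3$. Suppose that
$$\be(x)\cdot\be(x')+P(x,x')\le a+b\mathbf 1_{x=x'}$$
with $b>0$ and a positive kernel $P$. If $\rho>0$ and the integer $m\ge2$ satisfy
$$\lambda:=\cos\Big(\frac\pi{m+1}\Big)\frac{2\sqrt{\rho(1+\rho)}}{1+2\rho}>a,$$
then
$$\#X\le\frac b{\lambda-a}\big(e(1+1/\rho)\big)^{\rho d+m}.$$
\end{lem}

\begin{proof}
Let $p_0=1,p_1,\dots$ be the orthonormal Gegenbauer polynomials of the sphere $S^{d-1}$. The kernels $p_j(\be(x)\cdot\be(x'))$ are positive, products of the $p_j$ are nonnegative combinations of the $p_j$, and $\sum_{j\le k}p_j(1)^2\le\binom{d+k}k$. Moreover $\tau p_j(\tau)=\alpha_jp_{j+1}(\tau)+\alpha_{j-1}p_{j-1}(\tau)$, where
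$$\alpha_j^2=\frac{(j+1)(j+d-2)}{(2j+d)(2j+d-2)}\ge\frac{j(j+d)}{(2j+d)^2}.$$
Take $k=\lceil\rho d\rceil+m-1$. Let $\lambda'$ be the largest eigenvalue of the Jacobi matrix on the indices $0,\dots,k$. Restricting to the last $m$ indices shows that $\lambda'\ge\lambda$. Let $(c_j)$ be a nonnegative unit eigenvector for $\lambda'$, and put $g=\sum c_jp_j$. Then $(\tau-\lambda')g=\alpha_kc_kp_{k+1}$. So both $(\tau-\lambda')g^2$ and $g^2-1$ are nonnegative combinations of the $p_j$.

Put $Q(x,x')=g(\be(x)\cdot\be(x'))^2\ge0$. Summing over $X\times X$, we obtain $\sum Q\ge(\#X)^2$ and
$$\lambda\sum Q\le\sum Q(x,x')\big(\be(x)\cdot\be(x')+P(x,x')\big)\le a\sum Q+b\,g(1)^2\,\#X.$$
The lemma follows, since $g(1)^2\le\binom{d+k}k\le(e(1+d/k))^k$.
\end{proof}

\section{Case 1: large excess}\label{case1}

\begin{prop}\label{large}
If $r\ge10^{-20}n$, then $\nu_D(r)\le5e^{5r/2}$.
\end{prop}

\begin{proof}
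First let $r=s^2n$ with $10^{-10}\le s\le1/2$. By Jensen's inequality and Lemma \ref{basic}, we have $|\omega(x)|_2^2=\av{e^{-2|t|}}\ge e^{-2s}$. We divide the inequality of Lemma \ref{energy} by $|\omega(x)|_2|\omega(x')|_2$. This gives the hypothesis of Lemma \ref{code} with $d=n$, $a=0.42\,se^{2.21s}$ and $b=151e/s$. Take $m=31$ and $\rho=cs^2$, with $c$ as in the table.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$s$ & $c$ & $a/s\le$ & $\lambda/s\ge$ & $c\log(e(1+1/\rho))\le$\\
\hline
$[10^{-10},10^{-4}]$ & $0.046$ & $0.421$ & $0.426$ & $2.31$\\
$[10^{-4},1/10]$ & $0.1$ & $0.524$ & $0.628$ & $2.18$\\
$[1/10,1/3]$ & $0.25$ & $0.878$ & $0.955$ & $1.75$\\
$[1/3,1/2]$ & $0.64$ & $1.269$ & $1.298$ & $2.38$\\
\hline
\end{tabular}
\end{center}
By monotonicity, the third and fourth columns need only be checked at the right endpoint, and the last column at the left endpoint. We obtain $\nu_D(r)\ll e^{2.4r}$. As $n$ is large, $\nu_D(r)\le e^{5r/2}$.

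For $r>n/4$ we use a standard argument (compare \cite{Ba}). By Poisson summation, $\tau^{n/2}\sum_{x\in I}e^{-\tau\|ux\|^2}$ increases with $\tau$. Its derivative at $\tau=1/2$ is therefore nonnegative, which says that
$$\sum_{x\in I\setminus\{0\}}\frac{\delta_D(x)}n\,e^{-(n+\delta_D(x))/2}\le1.$$
Thus $\nu_D(r)\le\nu_D(n/4)+4e^{(n+r)/2}\le5e^{5r/2}$.
\end{proof}

\section{Case 2: intermediate excess}\label{case2}

The aim of this section is the following result.

\begin{prop}\label{middle}
Let $n^{-1/2}\le\eta\le10^{-20}$ and $\ell=\log(1/\eta)$. If $\nu_D(\eta n)\ge e^{2\eta n}$, then $F$ has a subfield $H$ with
$$[F:H]\le400\ell\qquad\text{and}\qquad\log\rd(H)\ll\ell\log\ell+\log\log n.$$
\end{prop}

We need two lemmas, of a kind familiar from the theory of slopes of lattices \cite{Gr}.

\begin{lem}\label{module}
Let $H$ be a subfield of $F$ and $V\subset F$ a nonzero $H$-subspace. For every divisor $(I,u)$ of degree $0$ we have $\rdet(u(V\cap I))\ge\rd(H)^{1/2}$.
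\end{lem}

\begin{proof}
Write $V\cap I=\mathfrak a_1x_1\oplus\dots\oplus\mathfrak a_kx_k$ with fractional ideals $\mathfrak a_i$ of $H$. For an embedding $\tau:H\to\C$, let $g_\tau$ be the determinant of the matrix $\big(\sum_{\sigma|\tau}u_\sigma^2\sigma(x_i)\overline{\sigma(x_j)}\big)_{i,j}$. Then
\begin{equation}\label{covol}
\det(u(V\cap I))=|\Delta_H|^{k/2}\prod_iN(\mathfrak a_i)\prod_\tau g_\tau^{1/2}.
\end{equation}
Fix $\tau_0$ and a set $S$ of $k$ embeddings above $\tau_0$ such that $\beta=\det(\sigma(x_i))_{\sigma\in S,\,i}\ne0$. Let $\tilde F\subset\C$ be the normal closure of $F$, of degree $\tilde n$. For $\phi\in\Gal(\tilde F/\Q)$, the Cauchy--Binet formula gives
$$g_{\phi\tau_0}^{1/2}\ge|\phi(\beta)|\prod_{\sigma\in S}u_{\phi\sigma}.$$
Taking the geometric mean over $\phi$, we get
$$\Big(\prod_\tau g_\tau^{1/2}\Big)^{1/[H:\Q]}\ge|N_{\tilde F/\Q}(\beta)|^{1/\tilde n}N(u)^{k/n}.$$
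On the other hand $\beta\prod_i\tau_0(\mathfrak a_i)\subset\prod_{\sigma\in S}\sigma(I)O_{\tilde F}$, so that
$$|N_{\tilde F/\Q}(\beta)|^{1/\tilde n}\prod_iN(\mathfrak a_i)^{1/[H:\Q]}\ge N(I)^{k/n}.$$
Since $N(I)N(u)=1$, the right side of \eqref{covol} is at least $|\Delta_H|^{k/2}$.
\end{proof}

By a quotient of a lattice we mean its orthogonal projection along a primitive sublattice, possibly zero. We call a lattice \textit{$c$-dense} if all its nonzero quotients have $\rdet\le c$. A sublattice of a given lattice for which $\rdet$ takes its least value $c$ is $c$-dense.

\begin{lem}\label{dense}
Let $\Lambda$ be $c$-dense. Suppose that the lattice $\Lambda'$ is generated by the images of $\Lambda$ under linear maps of norm at most $b$. Then $\Lambda'$ is $bc$-dense.
\end{lem}

\begin{proof}
If not, choose a nonzero quotient $Q$ of $\Lambda'$ of least rank with $\rdet Q>bc$. Its proper nonzero quotients have $\rdet\le bc$, so all its nonzero sublattices have $\rdet>bc$. One of the given maps induces a nonzero map $f:\Lambda\to Q$ of norm at most $b$. Then $\rdet f(\Lambda)\le b\rdet(\Lambda/\ker f)\le bc$, a contradiction.
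\end{proof}

\begin{proof}[Proof of Proposition \ref{middle}]
Put $s=\sqrt\eta$, and let $X$ be as in Lemma \ref{energy}. So $\#X\ge e^{2\eta n}$.

\textit{Step 1: removing large coordinates.} For $x\in X$ put $m_\sigma=\lfloor y_\sigma/(4\ell)\rfloor$. Since $y\le2(y-1-\log y)$ for $y\ge6$, formula \eqref{excess} gives $\sum m_\sigma\le j:=\eta n/(2\ell)$. The number of possible vectors $(m_\sigma)$ is therefore at most
$$(e(1+n/j))^j\le\eta^{-2j}=e^{\eta n}.$$
Choose $X_1\subset X$ with $\#X_1\ge e^{\eta n}$ on which this vector is constant. Put
$$\tilde u_\sigma=u_\sigma(m_\sigma+1)^{-1/2}\prod_{\sigma'}(m_{\sigma'}+1)^{1/(2n)}.$$
The last product is at most $e^{j/(2n)}\le\sqrt2$. So $(I,\tilde u)$ has degree $0$, and
\begin{equation}\label{house}
|\tilde u_\sigma\sigma(x)|^2\le8\ell\qquad\text{for all $x\in X_1$ and all $\sigma$.}
\end{equation}

\textit{Step 2: the span of $X_1$ is large.} Let $W$ be the $\Q$-span of $X_1$, and put $d=\max(3,\dim W)$. The unit vectors $\be(x)=z/|z|_2$, $x\in X_1$, lie in a real space of dimension $d$. Here $z=ux$ is formed with the original $u$. We have $|z_\sigma-\omega(x)_\sigma|\le2\big||z_\sigma|-1\big|$ and $1\le|z|_2\le1+s$. So Lemma \ref{basic} gives $|\be(x)-\omega(x)|_2\le3s$. As $|\omega(x)|_2\le1$, Lemma \ref{energy} yields
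$$\be(x)\cdot\be(x')+P(x,x')\le7s+\frac{151}s\mathbf 1_{x=x'}.$$
We apply Lemma \ref{code} with $m=2$ and $\rho=100\eta$. Then $\lambda\ge9s$ and $e(1+1/\rho)\le1/\eta$, so
$$\eta n\le\log\#X_1\le(100\eta d+4)\ell.$$
Since $\eta n\ge\sqrt n\ge8\ell$, we get $d\ge n/(200\ell)>3$. In particular $d=\dim W$.

\textit{Step 3: a dense sublattice.} Choose a nonzero subgroup $\Lambda_0\subset I$ for which $c=\rdet(\tilde u\Lambda_0)$ is least. Theorem \ref{RS}, applied to $c^{-1}\tilde uI$, and \eqref{house} give
$$e^{\eta n}\exp(-8\pi T^2\ell n/c^2)\le3/2.$$
Hence $c^2\ll\ell(\log n)^2/\eta$.

\textit{Step 4: the subfield.} For $k\ge1$ let $\Lambda_k\subset I^{k+1}$ be the additive group generated by the sets $x\Lambda_{k-1}$ with $x\in X_1$. Let $V_k=\Q\Lambda_k$, so that $V_k=V_{k-1}W$. By \eqref{house}, Lemma \ref{dense} and induction, the lattice $\tilde u^{k+1}\Lambda_k$ is $c(8\ell)^{k/2}$-dense.

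Since $1\le\dim V_k\le n$, there is a $k$ with $1\le k\le\lceil2n/d\rceil$ and $\dim V_k-\dim V_{k-1}<d/2$. By Theorem \ref{HLX}, $V_k$ is a vector space over a subfield $H$ of degree greater than $d/2$. Thus $[F:H]\le400\ell$. Lemma \ref{module}, applied to the divisor $(I^{k+1},\tilde u^{k+1})$, gives
$$\rd(H)\le\rdet(\tilde u^{k+1}\Lambda_k)^2\le c^2(8\ell)^k.$$
As $k\le400\ell+1$, this proves the proposition.
\end{proof}

\section{Case 3: small excess}\label{case3}

From now on $F/K$ is Galois with group $G$, as in Theorem \ref{main}. The field $K$ has a single infinite place, so $G$ acts transitively on the infinite places of $F$. Put
$$\eta_0=\exp\big(-2(\log n)^{4/5}\big),\qquad r_0=n^{1/5}.$$

\begin{prop}\label{small}
For every $D$ we have $\nu_D(\eta_0n)\le\exp((\log n)^2)$.
\end{prop}

\begin{proof}
By Lemma \ref{basic} it suffices to count the elements of $F^*$ of height at most $\sqrt{\eta_0}$. Let $\Gamma$ be the group they generate, and put $k=\lceil2(\log n)^{1/5}\rceil$. A product of $k$ such heights is at most $n^{-2}$, whereas the lower bound in Theorem \ref{AV} is $n^{-1-o(1)}$. So $\Gamma$ has rank less than $k$. The height extends to a norm on $\Gamma\otimes\R$. By Theorem \ref{AV} again, the nonzero points of $\Gamma/\mu$ have norm at least $n^{-2}$. Comparing volumes of balls, we find at most $w(1+2n^2)^k\le\exp((\log n)^2)$ elements of height at most $1$ in $\Gamma$.
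\end{proof}

Next we describe the elements of excess at most $r_0$. The combination of a rank bound with Kummer theory follows \cite{AD,AM}.

\begin{prop}\label{units}
There is a $G$-stable group $U$ with $\mu\subset U\subset O_F^*$ and the following properties.
\begin{itemize}
\item[i)] For every $D$, if $\delta_D(x)\le r_0$ and $\delta_D(x')\le r_0$, then $x/x'\in U$.
\item[ii)] Either $U=\mu$, or $U=\mu\times\varepsilon^{\mathbb Z}$ and $\log|\sigma(\varepsilon)|^2=\pm a$ for all $\sigma$. In the second case each sign occurs $n/2$ times, and
$$(n\log\log n)^{-1/2}\ll a\le4n^{-2/5}.$$
\end{itemize}
\end{prop}

\begin{proof}
Let $\Gamma$ be generated by the elements of $F^*$ of height at most $n^{-2/5}$. It is finitely generated and $G$-stable. By Lemma \ref{basic} it contains the quotients $x/x'$ in i), and by Theorem \ref{AV} its rank $k$ is at most $2$. So $G$ acts on $\Gamma/\mu$ through a group of order at most $12$. The fixed field $F_0$ of the kernel has degree at most $24$.

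Put $F_1=F_0(\mu)$, $\Gamma_1=\Gamma\cap F_1$ and $m=[\Gamma:\Gamma_1]$. The pairing $(\alpha,g)\mapsto g(\alpha)/\alpha$ embeds $\Gamma/\Gamma_1$ in $\operatorname{Hom}(\Gal(F/F_1),\mu)$. Therefore
\begin{equation}\label{index}
m\le n/\varphi(w)\qquad\text{and}\qquad m\le w^k.
\end{equation}
For $\alpha\in\Gamma_1$, the map $g\mapsto g(\alpha)/\alpha$ defines a class in $H^1(\Gal(F_1/F_0),\mu)$. This Galois group is abelian. So if $g$ acts on $\mu$ as the integer $a_g$, then $a_g-1$ kills $H^1$ (Sah's lemma). The greatest common divisor of $w$ and all the $a_g-1$ is the number of roots of unity of $F_0$, which is bounded. Hence there is an absolute integer $c\ge1$ with $\Gamma_1^c\subset\mu F_0^*$. By Northcott's theorem, $h(\alpha)\gg1$ for $\alpha\in\Gamma_1\setminus\mu$.

Suppose that $k=2$. Then \eqref{index} gives $m^3\ll(n\log\log n)^2$. Take independent $\alpha_1,\alpha_2$ of height at most $n^{-2/5}$. By the pigeonhole principle, $\alpha_1^i\alpha_2^j\in\Gamma_1$ for some $(i,j)\ne(0,0)$ with $|i|,|j|\le\sqrt m$. This element has height at most $2\sqrt m\,n^{-2/5}=o(1)$, a contradiction. If $k=0$, take $U=\mu$.

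Now let $\Gamma=\mu\times\varepsilon^{\mathbb Z}$. Then $m^2\ll n\log\log n$ by \eqref{index}, and $\varepsilon^{cm}\in\mu\beta$ with $\beta\in F_0^*$. Suppose first that $\varepsilon$ is not a unit. The quantity
$$h_{\rm f}(\alpha)=\frac1n\sum_{\mathfrak p}|\operatorname{ord}_{\mathfrak p}\alpha|\log N(\mathfrak p)$$
does not depend on the field in which it is computed. So $h_{\rm f}(\beta)\ge(\log2)/24$, and $h_{\rm f}(\varepsilon)\gg1/m$. But the quotients in i) have $h_{\rm f}(x/x')\le n^{-4/5}$ by \eqref{excess}. They therefore lie in $\mu$, and we take $U=\mu$.

If $\varepsilon$ is a unit, take $U=\Gamma$. Since $g(\varepsilon)\in\mu\varepsilon^{\pm1}$ for $g\in G$, the numbers $\log|\sigma(\varepsilon)|^2$ all have the same absolute value $a$. Their sum is zero, so $h(\varepsilon)=a/4$. Finally, $1/m\ll h(\varepsilon)\le n^{-2/5}$.
\end{proof}

\section{The maximum of $h^0$}\label{proofs}

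For $v\in F_\R$ with real entries and $\sum v_\sigma=0$, put $D_v=(O_F,e^{v/2})$ and $\delta_v=\delta_{D_v}$. The contribution of $U$ to $Z(D_v)$ is
$$M(v)=\sum_{x\in U}e^{-\pi\delta_v(x)}.$$
The units of infinite order cannot be treated as an error term. For instance, in the splitting field of $X^{2k}-3X^k+1$ the roots have excess $O(\varphi(k)/k)$ at $D_0$, and this can be arbitrarily small.

\begin{lem}\label{mainterm}
If $\delta_v(1)\le\delta_v(x)$ for all $x\in U$, then
$$M(0)-M(v)\ge n^{-1}\min(1,\|v\|^2).$$
\end{lem}

\begin{proof}
We have $\delta_v(1)=\sum(e^{v_\sigma}-1-v_\sigma)\ge\min(1,\|v\|^2)/e$. So it suffices to prove
\begin{equation}\label{goal}
M(0)-M(v)\gg n^{-1/2}\min(1,\delta_v(1)).
\end{equation}
This is clear if $U=\mu$. Otherwise, write the sums of $e^{v_\sigma}$ over the embeddings with $\log|\sigma(\varepsilon)|^2=\pm a$ as $\frac12Se^{\pm\xi}$. The inequality of the means gives $S\ge n$, and
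$$\delta_v(\varepsilon^j)=S\cosh(\xi+ja)-n.$$
The hypothesis says that $|\xi|\le a/2$. Put
$$f(\xi)=\sum_{j\in\mathbb Z}\exp\big(-\pi n(\cosh(\xi+ja)-1)\big).$$
Then $M(0)=wf(0)$ and $M(v)\le we^{-\pi(S-n)}f(\xi)$. We claim that
\begin{equation}\label{theta}
f(0)-f(\xi)\ge n^{1/2}\xi^2.
\end{equation}
As $f(0)\ge1$, the claim gives $M(0)-M(v)\ge\max(1-e^{-\pi(S-n)},\,n^{1/2}\xi^2)$. This implies \eqref{goal}, because $\delta_v(1)\le2(S-n)+n\xi^2$.

To prove \eqref{theta}, put $b=a\sqrt n$ and $p=\xi\sqrt n$. So $|p|\le b/2$ and $(\log\log n)^{-1/2}\ll b\le4n^{1/10}$. Write $f(\xi)=\Theta(p)+\Psi(p)$, where
$$\Theta(p)=\sum_je^{-\pi(p+jb)^2/2}=\frac{\sqrt2}b\sum_{l\in\mathbb Z}e^{-2\pi l^2/b^2}\cos\frac{2\pi lp}b$$
by Poisson summation. Every $l$ contributes a nonnegative amount to $\Theta(0)-\Theta(p)$. The terms $l=\pm1$ give
$$\Theta(0)-\Theta(p)\ge16\sqrt2\,b^{-3}e^{-2\pi/b^2}p^2\ge n^{-2/5}p^2.$$
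The remainder is $\Psi(p)=\sum_j\psi(p+jb)$, where
$$\psi(p)=e^{-\pi p^2/2}\big(e^{-\pi\chi(p)}-1\big),\qquad\chi(p)=n\Big(\cosh\frac p{\sqrt n}-1\Big)-\frac{p^2}2\ge0.$$
On all of $\R$, the functions $\chi,|\chi'|,\chi''$ are at most $e^{|p|}/n$. Hence $|\psi''(p)|\ll e^{-p^2}/n$, and $|\Psi''|\ll(1+1/b)/n$. Since $\Psi$ is even, $|\Psi(p)-\Psi(0)|\le n^{-9/10}p^2$. Thus $f(0)-f(\xi)\ge n^{-1/2}p^2$, which is \eqref{theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Step 1: the long vectors.} We claim that for every $D$,
\begin{equation}\label{count}
\nu_D(r)\le5e^{5r/2}\qquad\text{for all }r\ge r_0.
\end{equation}
By Propositions \ref{large} and \ref{small}, we may assume that $\eta_0n\le r\le10^{-20}n$. If (b) holds, then Lemma \ref{basic} gives $\nu_D(r)\le\exp(n/R(n))\le e^{\eta_0n}\le e^r$.

Suppose that (a) holds and \eqref{count} fails. Proposition \ref{middle} gives a subfield $H$ with $[F:H]\le800(\log n)^{4/5}\le\log n$ and $\log\rd(H)\ll(\log n)^{4/5}\log\log n$. Let $E$ be the compositum of the fields $g(H)$, $g\in G$. Each proper enlargement at least doubles the degree, so $O(\log\log n)$ of these fields already generate $E$. Hence
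$$\log\rd(E)\ll(\log n)^{4/5}(\log\log n)^2.$$
For large $n$ this contradicts (a). So \eqref{count} holds, and it implies
\begin{equation}\label{tail}
\sum_{\delta_D(x)>r_0}\delta_D(x)^2e^{-\pi\delta_D(x)}\le\pi\int_{r_0}^\infty\nu_D(r)\,r^2e^{-\pi r}\,dr\le e^{-r_0/2}.
\end{equation}

\textit{Step 2: classes far from $D_0$.} Let $D=(I,u)$ represent a nontrivial class. We may assume that $1$ lies in $I$ and has the least excess. If $\delta_D(1)>r_0$, then $Z(D)<1<Z(D_0)$ by \eqref{tail}. So let $\delta_D(1)\le r_0$. By Proposition \ref{units}, every nonzero $x\in I\setminus U$ then has excess greater than $r_0$.

Put $q=[I:O_F]=N(u)$ and write $u=q^{1/n}e^{v/2}$. For $x\in U$,
$$\delta_D(x)=q^{2/n}(n+\delta_v(x))-n\ge\delta_v(x)+2\log q.$$
The equality shows that Lemma \ref{mainterm} applies to $v$. With \eqref{tail} we get
$$Z(D)\le q^{-2\pi}\big(M(0)-n^{-1}\min(1,\|v\|^2)\big)+e^{-r_0/2}.$$
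If $q\ge2$ or $\|v\|\ge1$, this is less than $M(0)\le Z(D_0)$.

\textit{Step 3: classes near $D_0$.} It remains to treat $D=D_v$ with $0<\|v\|<1$. For $0\le\tau\le1$ put
$$J(\tau)=Z(D_{\tau v})-M(\tau v)=\sum_{x\in O_F\setminus(U\cup\{0\})}e^{-\pi\delta_{\tau v}(x)}.$$
The set of summation is $G$-stable. So the sum of $|\sigma(x)|^2e^{-\pi\delta_0(x)}$ over this set does not depend on $\sigma$. As $\sum v_\sigma=0$, we get $J'(0)=0$.

We have $\delta_{\tau v}(1)\le\|v\|^2<1$. Hence every $x$ in the sum has $\delta:=\delta_{\tau v}(x)>r_0$. Put $y_\sigma=e^{\tau v_\sigma}|\sigma(x)|^2$. By \eqref{excess}, $y_\sigma\le2\delta+2$. From $(y-1)^2\le2\max(1,y)(y-1-\log y)$ we then get $\sum(y_\sigma-1)^2\le4\delta(\delta+1)\le5\delta^2$. Thus
$$\frac{d^2}{d\tau^2}e^{-\pi\delta_{\tau v}(x)}\le\pi^2\Big(\sum_\sigma v_\sigma(y_\sigma-1)\Big)^2e^{-\pi\delta}\le5\pi^2\|v\|^2\delta^2e^{-\pi\delta}.$$
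Taylor's formula and \eqref{tail} give $J(1)-J(0)\le25e^{-r_0/2}\|v\|^2$. By Lemma \ref{mainterm},
$$Z(D_0)-Z(D)\ge\big(n^{-1}-25e^{-r_0/2}\big)\|v\|^2>0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{families}]
i) We verify (a). Let $E$ be $G$-stable with $[F:E]\le\log n$. The kernel of the action of $G$ on $E$ has order at most $\log n$, and $E^G=E\cap K$. So there are fields $k\subset k'\subset E$ with $[k:\Q]\le2d$, such that $k'/k$ is abelian of degree at least $n^\kappa/\log n$. Let $\mathfrak f$ be the finite part of its conductor. Each prime power dividing $\mathfrak f$ divides the conductor of at least half of the characters of $\Gal(k'/k)$. The conductor--discriminant formula therefore gives $N(\mathfrak f)\le\rd(E)^{4d}$. The class number of $k$ is $O_d(|\Delta_k|)$, so class field theory gives
$$n^\kappa/\log n\le[k':k]\ll_d|\Delta_k|N(\mathfrak f)\le\rd(E)^{6d}.$$
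Hence $\rd(E)>R(n)$ when $n$ is large in terms of $d$ and $\kappa$.

ii) Let $F$ be the normal closure of a field of degree $d$ with squarefree discriminant $\Delta$. Then $G=S_d$ by \cite{Ko}. For large $d$, the only field $E$ to be considered in (a) is $F$ itself. It contains $\Q(\sqrt\Delta)$, so $\rd(F)\ge|\Delta|^{1/2}\ge2^{d/2}$ by Minkowski's bound. Since $R(d!)=e^{o(d)}$, condition (a) holds.

iii) We verify (b) by a standard congruence argument (compare \cite{BZ}). Let the given prime have norm $q$ and lie above $p$. The local degrees of its $G$-conjugates add up to at least $n/2$. At each of them, an integral element $x$ satisfies $x^{qp^j}\equiv x^{p^j}\pmod{p^{j+1}}$ for all $j\ge0$. For $x\in F^*\setminus\mu$ we apply this locally to $x$ or $1/x$. The product formula for $x^{qp^j}-x^{p^j}$ then gives
$$p^j(q+1)h(x)\ge\tfrac12(j+1)\log p-\log2.$$
Take $j=0$ if $p\ge5$, and $j=3$ otherwise. We obtain $h(x)\ge1/(20(q+1))>10^{-10}$. So only the $w\le2n^2$ roots of unity are counted in (b).
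\end{proof}

\begin{rem}\label{gap}
Conditions (a) and (b) are used only to prove \eqref{count} for $\eta_0n\le r\le10^{-20}n$. Without them, Lemmas \ref{energy} and \ref{code} give $\log\nu_D(r)\ll r\log(n/r)$ in this range. It is the factor $\log(n/r)$ that keeps us from treating all fields of large degree.

Condition (b) can also hold because the discriminant is small. Assuming a height inequality from a preprint of OpenAI, Jha and Thangadurai \cite[Theorem 1.2 and Lemma 3.7(a)]{JT} obtain $h(x)>0.1\rd(F)^{-2}$ for $x\in F^*\setminus\mu$ when $F/\Q$ is Galois. Under that assumption, Theorem \ref{main} also covers all Galois extensions of $\Q$ of large degree with $\rd(F)\le30000$. Nothing else in this paper depends on that result.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AD} {\sc F.~Amoroso and S.~David}, {\em Le probl\`eme de Lehmer en dimension sup\'erieure}, J. Reine Angew. Math., 513 (1999), pp.~145--179.

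\bibitem{AM} {\sc F.~Amoroso and D.~Masser}, {\em Lower bounds for the height in Galois extensions}, Bull. Lond. Math. Soc., 48 (2016), pp.~1008--1012.

\bibitem{AV} {\sc F.~Amoroso and E.~Viada}, {\em Small points on rational subvarieties of tori}, Comment. Math. Helv., 87 (2012), pp.~355--383.

\bibitem{Ba} {\sc W.~Banaszczyk}, {\em New bounds in some transference theorems in the geometry of numbers}, Math. Ann., 296 (1993), pp.~625--635.

\bibitem{BN} {\sc A.~Barg and D.~Nogin}, {\em Spectral approach to linear programming bounds on codes}, Probl. Inf. Transm., 42 (2006), pp.~77--89.

\bibitem{BZ} {\sc E.~Bombieri and U.~Zannier}, {\em A note on heights in certain infinite extensions of $\Q$}, Rend. Lincei Mat. Appl., 12 (2001), pp.~5--14.

\bibitem{Fr} {\sc P.~Francini}, {\em The size function $h^0$ for quadratic number fields}, J. Th\'eor. Nombres Bordeaux, 13 (2001), pp.~125--135.

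\bibitem{GS} {\sc G.~van der Geer and R.~Schoof}, {\em Effectivity of Arakelov divisors and the theta divisor of a number field}, Selecta Math. (N.S.), 6 (2000), pp.~377--398.

\bibitem{Gr} {\sc D.~Grayson}, {\em Reduction theory using semistability}, Comment. Math. Helv., 59 (1984), pp.~600--634.

\bibitem{HLX} {\sc X.-D.~Hou, K.~H.~Leung and Q.~Xiang}, {\em A generalization of an addition theorem of Kneser}, J. Number Theory, 97 (2002), pp.~1--9.

\bibitem{JT} {\sc P.~K.~Jha and R.~Thangadurai}, {\em Heights in algebraic extensions of bounded root discriminant}, arXiv:2612.33963.

\bibitem{KL} {\sc G.~A.~Kabatiansky and V.~I.~Levenshtein}, {\em Bounds for packings on a sphere and in space}, Probl. Inf. Transm., 14 (1978), pp.~1--17.

\bibitem{Ko} {\sc T.~Kondo}, {\em Algebraic number fields with the discriminant equal to that of a quadratic number field}, J. Math. Soc. Japan, 47 (1995), pp.~31--36.

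\bibitem{LM} {\sc T.~Loher and D.~Masser}, {\em Uniformly counting points of bounded height}, Acta Arith., 113 (2004), pp.~277--297.

\bibitem{RS} {\sc O.~Regev and N.~Stephens-Davidowitz}, {\em A reverse Minkowski theorem}, Ann. of Math. (2), 199 (2024), pp.~1--49.

\bibitem{Sch} {\sc R.~Schoof}, {\em Computing Arakelov class groups}, in Algorithmic number theory, Math. Sci. Res. Inst. Publ. 44, Cambridge Univ. Press, 2008, pp.~447--495.

\bibitem{Tr} {\sc H.~T.~N.~Tran}, {\em The size function for quadratic extensions of complex quadratic fields}, J. Th\'eor. Nombres Bordeaux, 29 (2017), pp.~243--259.

\bibitem{TT} {\sc H.~T.~N.~Tran and P.~Tian}, {\em The size function for cyclic cubic fields}, arXiv:1609.02858.

\bibitem{TTF} {\sc H.~T.~N.~Tran, P.~Tian and A.~Feaver}, {\em The size function for imaginary cyclic sextic fields}, arXiv:2302.05987.

\end{thebibliography}
\end{document}
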